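\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\sg{{\mathfrak S}}
\newcommand\x{{\mathbf x}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\des{{\rm des}}
\newcommand\exc{{\rm exc}}
\newcommand\inv{{\rm inv}}
\newcommand\maj{{\rm maj}}
\newcommand\ch{{\rm ch}}

\begin{document}

\title[A short proof of gamma-positivity]{A short proof of gamma-positivity for variations of Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shareshian and Wachs found explicit $\gamma$-expansions for $q$-analogs and symmetric function analogs of the Eulerian and binomial-Eulerian polynomials, starting from an unpublished identity of Gessel. We prove these expansions, Gessel's identity included, by cutting a marked word after its last marked letter. The cut gives one linear equation in two unknown series, a symmetry gives a second, and solving the two completes the proof. We also give short derivations of the accompanying geometric interpretation and of the derangement analogs.
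\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{SW}, Shareshian and Wachs refine the following pair of expansions. For $n\ge1$,
\[
A_n(t)=\sum_{k}|\Gamma_{n,k}|\,t^k(1+t)^{n-1-2k},\qquad
\tilde A_n(t)=\sum_{k}|\tilde\Gamma_{n,k}|\,t^k(1+t)^{n-2k}.
\]
Here $A_n(t)$ is the Eulerian polynomial and $\tilde A_n(t):=1+t\sum_{m=1}^n\binom nmA_m(t)$ is the binomial-Eulerian polynomial. The set $\tilde\Gamma_{n,k}$ consists of the permutations in $\sg_n$ having $k$ descents and no double descent\footnote{See Section~\ref{prelim} for terminology and notation.}, and $\Gamma_{n,k}$ consists of those that also have no final descent. The first expansion is due to Foata and Sch\"utzenberger \cite{FS1}. The second is an alternative to a formula of Postnikov, Reiner and Williams \cite{PRW}, and it strengthens the palindromicity of $\tilde A_n(t)$ found by Chung, Graham and Knuth \cite{CGK}.

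The $q$-analogs in question are given by $A_0(q,t):=1$ and
\begin{align}
A_n(q,t)&:=\sum_{\sigma\in\sg_n}q^{\maj(\sigma)-\exc(\sigma)}t^{\exc(\sigma)},\notag\\
\tilde A_n(q,t)&:=1+t\sum_{m=1}^n\binom nm_qA_m(q,t).\label{defBA}
\end{align}
With $H(z):=\sum_{n\ge0}h_n(\x)z^n$, the symmetric function analogs are given by
\begin{align}
\sum_{n\ge0}Q_n(\x,t)z^n&:=\frac{(1-t)H(z)}{H(tz)-tH(z)},\label{defQ}\\
\tilde Q_n(\x,t)&:=h_n(\x)+t\sum_{m=1}^nh_{n-m}(\x)Q_m(\x,t).\label{defBQ}
\end{align}
The main results of \cite{SW} (Corollary 3.2 and Theorems 3.4, 4.4 and 4.5) state that, for $n\ge1$,
\begin{align}
Q_n(\x,t)&=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}\gamma_{n,k}(\x)\,t^k(1+t)^{n-1-2k},\label{Qeq}\\
\tilde Q_n(\x,t)&=\sum_{k=0}^{\lfloor n/2\rfloor}\tilde\gamma_{n,k}(\x)\,t^k(1+t)^{n-2k},\label{BQeq}\\
A_n(q,t)&=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}\gamma_{n,k}(q)\,t^k(1+t)^{n-1-2k},\label{Aeq}\\
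\tilde A_n(q,t)&=\sum_{k=0}^{\lfloor n/2\rfloor}\tilde\gamma_{n,k}(q)\,t^k(1+t)^{n-2k}.\label{BAeq}
\end{align}
The coefficient $\tilde\gamma_{n,k}(\x)$ is the sum of the skew Schur functions $s_D(\x)$ over all skew hooks $D$ with $k$ columns of size $2$ and $n-2k$ columns of size $1$. For $\gamma_{n,k}(\x)$ one keeps only the $D$ whose last column has size $1$. The remaining coefficients are
\[
\gamma_{n,k}(q):=\sum_{\sigma\in\Gamma_{n,k}}q^{\inv(\sigma)},\qquad
\tilde\gamma_{n,k}(q):=\sum_{\sigma\in\tilde\Gamma_{n,k}}q^{\inv(\sigma)}.
\]

Several proofs are known. In \cite{SW}, formula (\ref{Qeq}) comes from an unpublished theorem of Gessel, stated in \cite[Theorem 7.3]{SW1}. Formula (\ref{BQeq}) is deduced from it through a convolution identity, which is checked word by word with a case analysis and a geometric sum. The $q$-analogs then follow from principal specialization and an equidistribution theorem of \cite{FS2}. An observation of Gonz\'alez D'Le\'on \cite[Remark 3.5]{SW} allows one to start instead from a second identity of Gessel and to invert the convolution. Athanasiadis \cite{At2} proves Gessel's identities using the equivariant homology of Rees products; see also \cite[Section 4.1]{At1} for a combinatorial argument for a companion identity. Formula (\ref{Aeq}) is proved in \cite{LSW} by poset topology and in \cite{LZ} by a group action. Lin, Wang and Zeng \cite{LWZ} obtain (\ref{BAeq}) from a quadratic recursion together with a group action. Generalizations to Chow polynomials are given by Liao \cite{Li2}, Stump \cite{Stu}, and Br\"and\'en and Vecchi \cite{BV}.

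The point of this note is that the convolution identity alone suffices, and that it has a one-step bijective proof. Let $F$ and $G$ be the generating functions of the right sides of (\ref{Qeq}) and (\ref{BQeq}), with $t$ and $1+t$ replaced by $ab$ and $a+b$. Cutting a marked word in two shows that
\[
G=(1+bF)H(az).
\]
Since $F$ and $G$ are visibly symmetric in $a$ and $b$, we also have $G=(1+aF)H(bz)$, and these two linear equations determine both series. This proves (\ref{Qeq}) and (\ref{BQeq}) together, with no appeal to either identity of Gessel and with no inclusion--exclusion, induction or group action. The same cut, made in a permutation, proves (\ref{Aeq}) and (\ref{BAeq}). There we quote the generating function (\ref{qEuler}) for $A_n(q,t)$, as \cite{SW} and \cite{LWZ} also do.

The ingredients have precedents. The case $(a,b)=(t,1)$ of our equation is the convolution identity in the proof of \cite[Theorem 3.4]{SW}. Words with bars subject to local rules appear in \cite{SW1,LSW}, and Liao \cite{Li2} also produces $t^k(1+t)^{n-2k}$ from forced pairs and free positions. That such a convolution and palindromicity together determine two families of polynomials is the principle behind a theorem of Ferroni, Matherne, Stevens and Vecchi \cite[Theorem 1.3]{FMSV} on matroids. Our contribution is the cut, and the use of this principle directly on the $\gamma$-expansions, where the symmetry needs no proof.

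Section~\ref{prelim} fixes notation. We prove (\ref{Qeq}) and (\ref{BQeq}) in Section~\ref{SchurSec}, and (\ref{Aeq}) and (\ref{BAeq}) in Section~\ref{qSec}. The last two sections are supplements, not needed for these proofs. Section~\ref{GeoSec} rederives the geometric interpretation of $\tilde Q_n(\x,t)$, and Section~\ref{DerSec} treats derangements.

\section{Preliminaries}\label{prelim}

Let $w=w_1\cdots w_n$ be a word over the positive integers, and write $\x_w:=x_{w_1}\cdots x_{w_n}$. A \emph{descent} of $w$ is an index $i\in[n-1]$ with $w_i>w_{i+1}$, and $\des(w)$ is the number of descents. The word has
\begin{itemize}
\item a \emph{double descent} if two consecutive indices are descents,
\item an \emph{initial descent} if $1$ is a descent,
\item a \emph{final descent} if $n-1$ is a descent.
\end{itemize}
The series $H(z)$ is the sum of $\x_wz^n$ over all weakly increasing words $w$, where $n$ is the length of $w$.

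A \emph{skew hook} is a connected skew diagram containing no $2\times2$ square. Read a semistandard tableau of skew hook shape from southwest to northeast. The resulting word has a descent exactly at each step up a column, and every word arises from exactly one such tableau. Hence
\begin{equation}\label{words}
\tilde\gamma_{n,k}(\x)=\sum_w\x_w,
\end{equation}
where $w$ runs over the words of length $n$ with $k$ descents and no double descent. The same holds for $\gamma_{n,k}(\x)$, with $w$ also required to have no final descent. We let $\tilde\gamma_{0,0}:=1$, for the empty word.

Permutations are regarded as words. For $\sigma\in\sg_n$, $\maj(\sigma)$ is the sum of the descents, $\exc(\sigma)$ counts the $i$ with $\sigma_i>i$, and $\inv(\sigma)$ counts the pairs $i<j$ with $\sigma_i>\sigma_j$. Put $[n]_q!:=\prod_{j=1}^n(1+q+\dots+q^{j-1})$ and $\exp_q(z):=\sum_{n\ge0}z^n/[n]_q!$. We use the standard description \cite[Section 1.7]{EC1} of the $q$-binomial coefficients,
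\begin{equation}\label{qbin}
\binom nm_q:=\frac{[n]_q!}{[m]_q!\,[n-m]_q!}=\sum_{S\subseteq[n],\ |S|=m}q^{c(S)},
\end{equation}
where $c(S)$ counts the pairs $i>j$ with $i\in S$ and $j\in[n]\setminus S$. In Section~\ref{qSec} we also use the $q$-analog of Euler's formula \cite[Corollary 1.3]{SW1},
\begin{equation}\label{qEuler}
\sum_{n\ge0}A_n(q,t)\frac{z^n}{[n]_q!}=\frac{(1-t)\exp_q(z)}{\exp_q(tz)-t\exp_q(z)}.
\end{equation}

A polynomial $\sum_k\gamma_kt^k(1+t)^{d-2k}$ is \emph{Schur-$\gamma$-positive} if each $\gamma_k$ is a nonnegative combination of Schur functions. It is \emph{$q$-$\gamma$-positive} if each $\gamma_k$ is a polynomial in $q$ with nonnegative coefficients.

\section{Schur-$\gamma$-positivity}\label{SchurSec}

For indeterminates $a$ and $b$, let
\begin{align*}
F(a,b)&:=\sum_{n\ge1}z^n\sum_k\gamma_{n,k}(\x)\,(ab)^k(a+b)^{n-1-2k},\\
G(a,b)&:=\sum_{n\ge0}z^n\sum_k\tilde\gamma_{n,k}(\x)\,(ab)^k(a+b)^{n-2k}.
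\end{align*}

\begin{defn}
A \emph{marked word} is a word $w$ with some of its letters marked, in such a way that whenever $w_i>w_{i+1}$, the letter $w_i$ is marked and $w_{i+1}$ is not. Its \emph{weight} is $a^ub^m\x_wz^{u+m}$, where $u$ letters are unmarked and $m$ are marked.
\end{defn}

For example, $1\,\bar4\,2\,\bar2\,\bar5\,3\,3\,6$ is a marked word with $u=5$ and $m=3$. The proof below cuts it into $1\,\bar4\,2\,\bar2\,\bar5$ and $3\,3\,6$.

\begin{lem}\label{cut}
$G(a,b)=\bigl(1+bF(a,b)\bigr)H(az)$.
\end{lem}

\begin{proof}
A word with a double descent cannot be marked. In any other word of length $n$ with $k$ descents, $k$ letters must be marked, $k$ must be unmarked, and the other $n-2k$ are free. The last letter can be marked only if there is no final descent, and in that case it is free. So by (\ref{words}), $G$ is the total weight of all marked words, and $bF$ is the total weight of those ending in a marked letter.

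Cut a marked word just after its last marked letter, or at the start if it has none. The left piece is empty or is a marked word ending in a marked letter. The right piece has no marks, so it is weakly increasing. Conversely, any two such pieces join to form a marked word, since a descent at the junction goes from a marked letter to an unmarked one. Weights multiply, and the two kinds of pieces have total weights $1+bF$ and $H(az)$.
\end{proof}

\begin{thm}[Gessel; Shareshian and Wachs]\label{SchurTh}
Formulas (\ref{Qeq}) and (\ref{BQeq}) hold for all $n\ge1$. In particular, $Q_n(\x,t)$ and $\tilde Q_n(\x,t)$ are Schur-$\gamma$-positive.
\end{thm}

\begin{proof}
Write $F:=F(1,t)=F(t,1)$ and $G:=G(1,t)=G(t,1)$. Lemma~\ref{cut} at $(1,t)$ and at $(t,1)$ gives
\begin{equation}\label{two}
G=(1+tF)H(z)=(1+F)H(tz).
\end{equation}
Subtracting $t(1+F)H(z)$ from the last two expressions, we get
\[
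(1-t)H(z)=(1+F)\bigl(H(tz)-tH(z)\bigr).
\]
By (\ref{defQ}) this says $1+F=\sum_nQ_n(\x,t)z^n$, which is (\ref{Qeq}). By (\ref{defBQ}), the first equality in (\ref{two}) now says $G=\sum_n\tilde Q_n(\x,t)z^n$, which is (\ref{BQeq}). The last assertion holds because skew Schur functions are Schur-positive.
\end{proof}

\section{$q$-$\gamma$-positivity}\label{qSec}

Define $F_q(a,b)$ and $G_q(a,b)$ in the same way as $F(a,b)$ and $G(a,b)$, with $\gamma_{n,k}(q)/[n]_q!$ and $\tilde\gamma_{n,k}(q)/[n]_q!$ in place of $\gamma_{n,k}(\x)$ and $\tilde\gamma_{n,k}(\x)$.

\begin{thm}[Shareshian and Wachs]\label{qTh}
Formulas (\ref{Aeq}) and (\ref{BAeq}) hold for all $n\ge1$. In particular, $A_n(q,t)$ and $\tilde A_n(q,t)$ are $q$-$\gamma$-positive.
\end{thm}

\begin{proof}
Weight a marked permutation $\sigma\in\sg_n$ as before, with $q^{\inv(\sigma)}/[n]_q!$ in place of $\x_\sigma$. The first paragraph of the proof of Lemma~\ref{cut} shows that $G_q$ is the total weight of all marked permutations, and that $bF_q$ is the total weight of those ending in a marked letter.

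Make the same cut. Let $S$ be the set of letters in the left piece, let $m=|S|$, and let $\tau\in\sg_m$ be the marked permutation whose letters have the same relative order and the same marks as that piece. The right piece lists $[n]\setminus S$ in increasing order, so $\inv(\sigma)=\inv(\tau)+c(S)$. As before, each pair consisting of an $m$-subset $S$ of $[n]$ and a marked $\tau\in\sg_m$ that is empty or ends in a marked letter occurs exactly once. Summing over $S$ by (\ref{qbin}) gives
\[
G_q(a,b)=\bigl(1+bF_q(a,b)\bigr)\exp_q(az).
\]
Thus (\ref{two}) holds with $F_q$, $G_q$ and $\exp_q$ in place of $F$, $G$ and $H$, and the same subtraction yields
\[
1+F_q(1,t)=\frac{(1-t)\exp_q(z)}{\exp_q(tz)-t\exp_q(z)}.
\]
By (\ref{qEuler}) this is (\ref{Aeq}). By (\ref{defBA}), the equation $G_q(1,t)=(1+tF_q(1,t))\exp_q(z)$ is then (\ref{BAeq}).
\end{proof}

Each $t^k(1+t)^{d-2k}$ is palindromic and unimodal with center $d/2$, so the two theorems have the usual consequence.

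\begin{cor}
The polynomials $Q_n(\x,t)$ and $\tilde Q_n(\x,t)$ are palindromic and Schur-unimodal, and $A_n(q,t)$ and $\tilde A_n(q,t)$ are palindromic and $q$-unimodal.
\end{cor}

\begin{remark}
The substitution $x_i\mapsto(1-q)q^{i-1}$ sends $H(z)$ to $\exp_q(z)$. It therefore sends $Q_n$ and $\tilde Q_n$ to $A_n(q,t)/[n]_q!$ and $\tilde A_n(q,t)/[n]_q!$, so Theorem~\ref{qTh} is a specialization of Theorem~\ref{SchurTh}, as in \cite{SW}. Also, $\inv(\sigma)$ and $\maj(\sigma^{-1})$ are equidistributed over the permutations with any given descent set \cite[Theorem 1]{FS2}. Either statistic may thus be used in $\gamma_{n,k}(q)$ and $\tilde\gamma_{n,k}(q)$.
\end{remark}

\section{Geometric interpretation: the stellohedron}\label{GeoSec}

For $S\subseteq[n]$, let $e_S:=\sum_{i\in S}e_i\in\R^n$. The toric variety $X_n$ associated with the dual stellohedron is smooth and projective. Its fan $\Sigma_n$ (see \cite{EHL}) consists of the cones spanned by the sets
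\[
\{e_i:i\in I\}\cup\{-e_{S_1},\dots,-e_{S_k}\},\qquad
\emptyset\ne S_1\subsetneq\dots\subsetneq S_k\subseteq[n]\setminus I,
\]
where $I\subseteq[n]$ and $k\ge0$. The group $\sg_n$ acts by permuting coordinates. Let $\ch$ denote the Frobenius characteristic.

The next result is proved in \cite[Theorem 5.2]{SW} through a sequence of blowups, and in \cite{Li1} by means of a permutation basis. We apply instead the trace method of Stembridge \cite{Ste}.

Let $R$ be the Stanley--Reisner ring of $\Sigma_n$ over $\C$, with a variable $y_\rho$ for each primitive ray generator $\rho\in\Z^n$, and let $\theta_i:=\sum_\rho\rho_iy_\rho$. We quote the Danilov--Jurkiewicz theorem \cite[Section 10]{Da}: the sequence $\theta_1,\dots,\theta_n$ is regular, and sending each $y_\rho$ to the class of its divisor identifies the degree $j$ part of $R/(\theta_1,\dots,\theta_n)$ with $H^{2j}(X_n)$.

\begin{thm}[Shareshian and Wachs]
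For all $n\ge1$,
\[
\sum_{j=0}^n\ch\bigl(H^{2j}(X_n)\bigr)t^j=\tilde Q_n(\x,t).
\]
\end{thm}

\begin{proof}
The group $\sg_n$ permutes the $\theta_i$, and $R\cong H^*(X_n)\otimes\C[\theta_1,\dots,\theta_n]$ as graded $\sg_n$-modules. So if $\sigma$ has cycle lengths $\lambda_1,\dots,\lambda_\ell$, its graded trace on cohomology is $\prod_i(1-t^{\lambda_i})$ times its graded trace on $R$.

Since $\Sigma_n$ is smooth and complete, the monomials of $R$ correspond equivariantly to the points $v\in\Z^n$, through the expansion
\[
v=\sum_{i:\,v_i>0}v_ie_i-\sum_{j\ge1}e_{\{i\,:\,v_i\le-j\}}.
\]
The monomial of $v$ has degree $\mu(v)+\sum_i\max(v_i,0)$, where $\mu(v)$ is the least $m\ge0$ such that all $v_i\ge-m$. It is fixed by $\sigma$ exactly when $v$ is constant on each cycle. Writing $t^{\mu(v)}=(1-t)\sum_{m\ge\mu(v)}t^m$, we see that the graded trace on $R$ is $(1-t)\sum_{m\ge0}t^m\prod_i\bigl(m+(1-t^{\lambda_i})^{-1}\bigr)$. The graded trace on cohomology is therefore
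\[
(1-t)\sum_{m\ge0}t^m\prod_{i=1}^{\ell}\bigl(m+1-mt^{\lambda_i}\bigr).
\]
Multiply by the power sum $p_\lambda(\x)$ and by $z^n/n!$, and sum over all $n\ge0$ and $\sigma\in\sg_n$. By the exponential formula and $H(z)=\exp\sum_{k\ge1}p_k(\x)z^k/k$, the result is
\[
(1-t)\sum_{m\ge0}t^m\frac{H(z)^{m+1}}{H(tz)^m}=\frac{(1-t)H(z)H(tz)}{H(tz)-tH(z)}.
\]
By (\ref{defQ}) and (\ref{two}), this equals $(1+F)H(tz)=G=\sum_n\tilde Q_n(\x,t)z^n$.
\end{proof}

With Theorem~\ref{SchurTh}, this recovers the equivariant Gal phenomenon of \cite{SW} for the dual stellohedron.

\section{Remarks on derangements}\label{DerSec}

A second cut gives the derangement analogs. Define $Q^0_n(\x,t)$ by
\[
\sum_{n\ge0}Q_n^0(\x,t)z^n:=\frac{1-t}{H(tz)-tH(z)},
\]
and let $D_n(q,t)$ be the sum defining $A_n(q,t)$, restricted to derangements. By \cite[Corollary 1.3]{SW1}, $\sum_nD_n(q,t)z^n/[n]_q!$ is the same fraction with $\exp_q$ in place of $H$. Let $\gamma^0_{n,k}(\x)$ and $\gamma^0_{n,k}(q)$ be the parts of $\gamma_{n,k}(\x)$ and $\gamma_{n,k}(q)$ contributed by words and permutations with no initial descent.

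\begin{thm}[Gessel, see \cite{At1}; Linusson, Shareshian and Wachs \cite{LSW}]
For all $n\ge2$,
\begin{align*}
Q_n^0(\x,t)&=\sum_k\gamma^0_{n,k}(\x)\,t^{k+1}(1+t)^{n-2-2k},\\
D_n(q,t)&=\sum_k\gamma^0_{n,k}(q)\,t^{k+1}(1+t)^{n-2-2k}.
\end{align*}
\end{thm}

\begin{proof}
Take $(a,b)=(t,1)$. Counting free letters as in Lemma~\ref{cut}, the marked words that begin with an unmarked letter and end with a marked one have total weight
\[
K:=\sum_{n\ge2}z^n\sum_k\gamma^0_{n,k}(\x)\,t^{k+1}(1+t)^{n-2-2k}.
\]
Cut a marked word counted by $1+F$ just before its first unmarked letter, or at the end if it has none. The left piece is a fully marked weakly increasing word, and the right piece is empty or is counted by $K$. Again any two such pieces can be joined. Hence $1+F=H(z)(1+K)$, and the first formula follows from Theorem~\ref{SchurTh}. The same cut in a permutation, with (\ref{qbin}) and Theorem~\ref{qTh}, gives the second.
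\end{proof}

\end{document}
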